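\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Homotopy and isotopy finiteness\\ of tight contact structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin, Giroux and Honda showed that the tight contact structures on a closed
$3$-manifold lie in finitely many homotopy classes of plane fields, and in
finitely many isotopy classes when the manifold is atoroidal. We give a short
proof of both statements, based on the dividing curve of a single convex sphere.

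\smallskip\noindent
\textit{Keywords}: tight contact structure, Heegaard splitting, bypass, Lutz
modification.

\smallskip\noindent
\textit{AMS codes}: 57K33, 53D10.
\end{abstract}

We reprove the following two theorems of V.~Colin, E.~Giroux and K.~Honda
\cite{CGH3}. As in their paper, $V$ is a closed, connected, oriented
$3$-manifold, contact structures are positive and cooriented, and
\emph{atoroidal} means that there is no embedded incompressible torus.

\begin{main}\label{t:homotopy}
The tight contact structures on $V$ lie in finitely many homotopy classes of
plane fields.
\end{main}

\begin{main}\label{t:isotopy}
If $V$ is atoroidal, they lie in finitely many isotopy classes.
\end{main}

Earlier, Y.~Eliashberg \cite{El} had shown that only finitely many Euler classes
occur, and P.~Kronheimer and T.~Mrowka \cite{KM} had proved
Theorem~\ref{t:homotopy} for fillable structures. D.~Gabai \cite{Ga} had proved
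its analogue for Reebless foliations. The hypothesis of Theorem~\ref{t:isotopy}
is necessary for irreducible manifolds, by \cite{Co2,HKM}. As far as we know,
the argument of \cite{CGH3}, first outlined in \cite{CGH1,CGH2}, is the only
proof of the two theorems. It is the one quoted in recent applications such as
\cite{BC}.

Both theorems come from the following variant of the generation theorem of
\cite{CGH3}.

\begin{main}\label{t:generation}
There are finitely many tight contact structures on $V$ such that every tight
contact structure is isotopic to the Lutz modification of one of them along a
family of disjoint transverse tori.
\end{main}

The method is as follows. We make the spine of one handlebody of a Heegaard
splitting Legendrian, with as few turns as possible, and cut the other
handlebody open to a ball. The boundary of this ball has a connected dividing
curve. Minimality forbids one of the two ways in which this curve can cross
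a parallel of the spine three times, and so forces it to be a spiral
(Lemma~\ref{l:spiral}). This observation replaces the contact triangulations,
holonomy curves and case analysis of prisms in \cite{CGH3}. The numbers of turns
of the spirals satisfy linear equations up to a bounded error, and
Theorems~\ref{t:generation} and~\ref{t:homotopy} follow (Section~3).

For Theorem~\ref{t:isotopy} we show, by topology alone, that the spine can be
moved off all the tori at once, unless $V$ is reducible or Seifert fibred
(Section~4). These two cases are treated directly. Thus we need no branched
surfaces, no pruning, no degree lemma, and no classification of tight structures
on circle or torus bundles. We do not treat the further results of \cite{CGH3}
on toroidal manifolds, manifolds with boundary and Legendrian knots.

\medskip\noindent
\textit{Credits.} The general plan is that of Colin, Giroux and Honda: minimise
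twisting, gather parallel dividing arcs into regions with Legendrian fibres, and
read differences of weights as Lutz modifications. The announcement \cite{CGH1}
already relates holonomy to bypasses inside a simplex. Section~1 consists of
known results and variations on constructions of \cite{Gi1,Ho1}.
Proposition~\ref{p:avoid} is close to T.~Li's study of normal tori in
$0$-efficient triangulations \cite[\S5]{Li}, and its proof borrows R.~Fox's
re-embedding trick \cite{Fo}. Section~4.3 adapts arguments from \cite{CGH2} and
from P.~Ghiggini \cite[\S2]{Gh}.

\section{Tools from contact geometry}

\subsection{Convex surfaces}

A compact surface $S$, closed or with Legendrian boundary, is \emph{convex} if
some contact vector field $\partial_y$ is transverse to it. Near $S$ the
structure is then $\ker(\beta+h\,dy)$, where the form $\beta$ and the function
$h$ on $S$ satisfy
\begin{equation}\label{e:contact}
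h\,d\beta+\beta\wedge dh>0 .
\end{equation}
The \emph{dividing set} is $\Gamma=\{h=0\}$. We use the following basic facts
without comment \cite{Gi1,Ho1}.
\begin{itemize}
\item A surface can be perturbed to be convex, keeping fixed a Legendrian
boundary or closed Legendrian curve of nonpositive twisting.
\item A closed Legendrian curve $c$ on a convex surface has twisting
$-\frac12\#(c\cap\Gamma)$. A simple closed curve transverse to $\Gamma$ can be
made Legendrian if each of its complementary regions meets $\Gamma$.
\item In a tight manifold, $\Gamma$ is connected if $S$ is a sphere, and has no
contractible closed component otherwise.
\end{itemize}

\begin{theorem}\label{t:ball}
\textup{(a) \cite{El}} Two tight structures on a ball which agree near the
boundary are isotopic relative to a neighbourhood of the boundary.

\textup{(b)} On a handlebody, the tight structures with a given convex boundary
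lie in finitely many isotopy classes relative to the boundary.
\end{theorem}

Part (b) follows from (a) by cutting along convex meridian discs, each of which
has finitely many possible dividing sets; see \cite{Ho2}.

\begin{lemma}\label{l:path}
Let $\xi_\mu$ be a path of contact structures on a compact manifold $W$, with
$\partial W$ convex throughout. If one of them is tight, then all are.
\end{lemma}

\begin{proof}
Extend the path slightly beyond $W$ and fix $\mu$. The flow of a transverse
contact field gives contact copies $W^-$ and $W^+$ of $(W,\xi_\mu)$, slightly
smaller and slightly larger than $W$. For $\nu$ near $\mu$, Gray's method embeds
$(W^-,\xi_\mu)$ in $(W,\xi_\nu)$, and $(W,\xi_\nu)$ in $(W^+,\xi_\mu)$. So
tightness is locally constant.
\end{proof}

\begin{lemma}\label{l:flex}
Let $h$ be a function on a compact oriented surface $S$, vanishing transversally
along $\Gamma$, and let $K\supset\partial S$ be a compact subcomplex.

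\textup{(a)} If each component of $S\setminus(K\cup\Gamma)$ borders an arc of
$\Gamma$, every germ along $K$ of a solution $\beta$ of \eqref{e:contact}
extends to a solution on $S$.

\textup{(b)} Let $\beta_0,\beta_1$ be solutions which agree near $K$. On
$S\times\R$, the path of structures $\ker((1-\mu)\beta_0+\mu\beta_1+h\,dy)$ is
induced by an isotopy which commutes with translations and is the identity over
a neighbourhood of $K$.
\end{lemma}

\begin{proof}
(a) Extend $\beta$ so that $\beta\wedge dh>0$ along $\Gamma$. Away from
$\Gamma$, condition \eqref{e:contact} says $d(\beta/h)>0$. On each component of
$S\setminus(K\cup\Gamma)$, this form is positive outside a compact set and has
integral $+\infty$. It therefore becomes positive after adding $d\gamma$ for some
compactly supported $\gamma$. Replace $\beta$ by $\beta+h\gamma$.

(b) Condition \eqref{e:contact} is linear in $\beta$, and Gray's vector field is
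translation invariant.
\end{proof}

A neighbourhood $S\times(-\varepsilon,\varepsilon)$ of a convex surface contains
a contact copy of $S\times\R$, with the same coordinates near $S$ \cite{Gi1}.
Cutting off the isotopy in (b), we can therefore change $\beta_0$ into $\beta_1$
by an isotopy supported in the interior of this neighbourhood, with $\partial_y$
and $h$ unchanged near $S$ throughout. This is Giroux's \emph{flexibility}.

\subsection{Legendrian fibrations and Lutz modification}

Consider a region fibred by Legendrian arcs, with coordinates $(x,y)$ on the
space of fibres. There the structure is $\ker(\cos\tau\,dx-\sin\tau\,dy)$, where
the angle $\tau$ is a coordinate along each fibre and $(x,y,\tau)$ is positively
oriented. A \emph{turn} is a variation of $2\pi$ in $\tau$. The region is locally
the manifold of cooriented contact elements of the $(x,y)$-plane, so each vector
field in that plane lifts to a contact field preserving the fibration.

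Let $T$ be a torus transverse to such fibres, with a fibred neighbourhood
$T\times[0,1]$. The \emph{Lutz modification} along $T$ replaces $\tau$ by
$\tau+\rho$. Here $\rho$ is a function on $[0,1]$, equal to $0$ near $0$ and to
$2\pi$ near $1$, with $\rho'>0$ wherever $0<\rho<2\pi$. If $\alpha_0,\alpha_1$
are the old and new forms, then
$(1-\mu)\alpha_0+\mu\alpha_1+\mu(1-\mu)\,d\rho$ never vanishes. So the homotopy
class of the plane field does not change.

A \emph{cylinder} is the product of the unit disc with an interval, with the
form $\cos t\,dx-\sin t\,dy$. Putting $x+iy=e^{s+i\phi}$ and
$z-ip=e^{it}(x+iy)$, we have
\begin{equation}\label{e:cyl}
\cos t\,dx-\sin t\,dy
=e^s\bigl(\cos(t+\phi)\,ds-\sin(t+\phi)\,d\phi\bigr)=dz-p\,dt .
\end{equation}
The \emph{radial} field $\partial_s=z\partial_z+p\partial_p$ is a contact field.
An annulus in a convex boundary is \emph{standard} if a neighbourhood of it has
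coordinates $(s,\phi,t)$ in which the annulus lies in $\{s=0\}$ between two
levels of $t$, the structure is \eqref{e:cyl}, and the outward contact field is
$\partial_s$.

\subsection{Bypasses}

Let $a$ be a Legendrian arc on a convex surface, meeting $\Gamma$ at its two
ends and at one interior point. A \emph{bypass} along $a$ is a convex half-disc
with Legendrian boundary, attached transversally to the surface along $a$,
relative to which the twisting is $-1$ along $a$ and $0$ along the other
boundary arc. We need Honda's existence lemma for trivial bypasses, in the case
of a sphere.

\begin{theorem}[\cite{Ho2}]\label{t:bypass}
Let $a$ be such an arc on the convex boundary of a tight ball. View the boundary
from inside the ball, with $a$ horizontal. Let $\gamma$ be the arc of $\Gamma$
which joins the ends of $a$ and avoids the middle point; it leaves one end
upwards and the other downwards. If $\gamma$ leaves the left end upwards, then
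the ball contains a bypass along $a$.
\end{theorem}

The two possible pictures are mirror images, and exactly one gives a trivial
bypass. The choice can be checked independently of conventions. Inside a
cylinder, with $t$ increasing to the right, $\phi$ increases upwards, and
$\gamma$ leaves the \emph{right} end upwards. A bypass there would destabilise a
fibre, which is a piece of the unknot with $\mathrm{tb}=-1$, contrary to
Bennequin's inequality \cite{Be}.

\subsection{Filling standard annuli}

Let $P$ be a compact oriented surface cut into discs by disjoint strips $Q_j$,
each meeting $\partial P$ in two opposite sides. Let $W$ be the handlebody
$P\times[-1,1]$ with smoothed corners, and $A_j\subset\partial W$ the annulus
lying over $Q_j$.

\begin{lemma}\label{l:fill}
Suppose given near $\partial W$ a contact structure and an outward contact
field, with dividing set $\partial P\times\{0\}$, for which each $A_j$ is
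standard. Then both extend over $W$ so that the $A_j$, with their coordinates,
bound disjoint cylinders on which the field is radial. Each ball cut off by the
cylinders has a neighbourhood which embeds in standard $\R^3$. If $P$ is a disc,
so does $W$.
\end{lemma}

\begin{proof}
Give $Q_j$ coordinates $(t,p)\in I_j\times[-1,1]$, where $I_j$ is the
$t$-interval of $A_j$. Extend $-p\,dt$ from a neighbourhood of the strips to a
form $\lambda$ on $P$ which is positive along $\partial P$ and has $d\lambda>0$.
To do so, extend it first near $\partial P$. Its integral around each remaining
disc is then positive, so it extends over that disc.

Let $X$ be the Liouville field of $\lambda$. The field $Z=z\partial_z+X$
preserves $\ker(dz+\lambda)$ and points out of $P\times[-1,1]$. Push the
boundary inwards along $Z$, making it smooth and equal to $\{p^2+z^2=1\}$ near
the strips. This gives a model $W'$ containing the required cylinders. It also
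has the embedding properties. Indeed, a disc in $P$ has an area preserving
embedding in the $(t,p)$-plane, and the exact form $\lambda+p\,dt$ can then be
absorbed in $dz$.

Identify $W$ with $W'$, matching the dividing sets, their signs, and the
coordinates on the annuli. Complete $W'$ by the flow of $Z$, so that it contains
$\partial W'\times\R$. Lemma~\ref{l:flex}(b) moves $\partial W'$ to a surface
transverse to $Z$ along which the germ is the prescribed one. It fixes each
$A_j\times\R$, which contains the $j$th cylinder minus its axis. The new surface
bounds the desired handlebody, and the backward flow of $Z$ embeds this
handlebody in $W'$.
\end{proof}

\begin{corollary}\label{c:fill}
In a tight ball with convex boundary, disjoint standard annuli bound disjoint
cylinders.
\end{corollary}

\begin{proof}
The dividing set is connected and crosses each annulus twice. So
Lemma~\ref{l:fill} applies with $P$ a disc, and its tight extension is the given
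ball by Theorem~\ref{t:ball}(a).
\end{proof}

\section{Contact structures and Heegaard splittings}

In this section we show that all but a bounded part of a tight structure is
accounted for by a bounded number of regions with Legendrian fibres. The precise
statements are Lemmas~\ref{l:unique}, \ref{l:bands} and~\ref{l:plugs}.

\subsection{Weights}

Fix a Heegaard splitting $V=H\cup H'$ of genus $g\ge1$, and a union $F$ of $g$
disjoint discs cutting $H'$ into a ball. Write $H=P\times[-1,1]$ as in
Section~1.4, where $P$ consists of one disc and $g$ strips, and put
$\Gamma_H=\partial P\times\{0\}$. Let $s$ be an outward collar coordinate. Give
each annulus $A_e$ coordinates $(\phi,t)\in S^1\times[0,2\pi]$ such that
$(s,\phi,t)$ is positively oriented and the upper half of $\partial H$ is
$\{\cos(t+\phi)>0\}$. After an isotopy of $F$, including finger moves, we may
assume that:
\begin{itemize}
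\item $\partial F$ meets every $A_e$, and does so in \emph{vertical} lines
$\phi=\phi_0\notin\frac\pi2\Z$;
\item $\Gamma_H$ is transverse to $\partial F$, and meets each component of
$\partial F$ and of $\partial H\setminus K$, where
$K=\partial F\cup\bigcup A_e$.
\end{itemize}

Define a $\partial_s$-invariant structure near $K$ by \eqref{e:cyl} near the
annuli, and by
\begin{equation}\label{e:face}
\cos\tau\,ds-\sin\tau\,dy
\end{equation}
near $\partial F$. Here $y$ is a coordinate in $\partial H$ across $\partial F$,
and $\tau$ is a monotone angle along $\partial F$, with $\cos\tau>0$ exactly on
the upper half. The two formulas agree if we take
$(y,\tau)=\pm(\phi-\phi_0,\,t+\phi)$ in the annuli.

Lemmas~\ref{l:flex}(a) and~\ref{l:fill} extend this germ and $\partial_s$ to a
contact structure $\zeta$ and a contact field $Z$ on a neighbourhood of $H$. We
call the cylinders bounded by the $A_e$ \emph{tubes}, and the remaining ball
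$H_0$. We arrange that $F=\{y=0\}$ near its boundary. From now on, $C$ denotes
various constants which depend only on these choices.

For $n\in\N^g$, let $\zeta_n$ be obtained from $\zeta$ by adding $n_e$ turns in
the $e$th tube, through a change of the coordinate $t$. That tube becomes a
cylinder with $t\in[0,2\pi(n_e+1)]$. The field $Z$ is still contact, and
\eqref{e:face} still holds, with a new angle $\tau$. We say that $n$ is a
\emph{weight} of a contact structure $\xi$ on $V$ if $\xi$ is isotopic to a
structure equal to $\zeta_n$ near $H$. It is \emph{minimal} if $\sum n_e$ is as
small as possible.

\begin{lemma}\label{l:weight}
Every contact structure has a weight. If $\xi=\zeta_n$ near $H$ and $n$ is
minimal, there is no bypass outside $H$ along a vertical arc in the interior of
an annulus $A_e$.
\end{lemma}

\begin{proof}
For $n$ to be a weight, it suffices that $\xi=\zeta$ near $H_0$ and that the
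axes of the tubes be Legendrian, with the same twisting as for $\zeta_n$.
Indeed, the Legendrian neighbourhood theorem then gives $\xi=\zeta_n$ near the
union of $H_0$ and the axes, and the backward flow of $Z$ carries $H$ into that
neighbourhood.

Since $(H_0,\zeta)$ embeds in any Darboux ball, we can make $\xi=\zeta$ near
$H_0$. Making the axes Legendrian and stabilising them enough, we obtain a
weight.

Suppose there is a bypass along a vertical arc $a$. As $a$ is a full turn,
$n_e\ge1$. Extend the bypass by the radial rectangle joining $a$ to the axis.
The ends of $a$ lie on the dividing set, so $\xi$ is tangent to the rectangle
along its two radial sides. Pushing the axis across the enlarged disc therefore
replaces a Legendrian arc of twisting $-1$ by one of twisting $0$. This lowers
$n_e$ by one, contradicting minimality.
\end{proof}

\subsection{Diagrams}

Call $\xi$ \emph{prepared} if it equals some $\zeta_n$ near $H$, and $F$ is
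convex for a contact field extending the field $\partial_y$ of \eqref{e:face}.
The second condition can be achieved by a perturbation away from $H$
\cite[Proposition~3.1]{Ho1}. The \emph{diagram} of $\xi$ consists of $n$ and of
the dividing set $\Gamma_F$, up to isotopy relative to $\partial F$.

Thicken $F$ to $F\times[-\delta,\delta]$ by the flow of $\partial_y$. Fill in
each corner between this set and $H$ with the product of a small region in the
$(s,y)$-plane and the $\tau$-circle. What remains of $V$ is a smooth ball $B$.
Its boundary $\Sigma$ is convex: use $-\partial_s$ along $H$, use
$\mp\partial_y$ along $F\times\{\pm\delta\}$, and at the corners lift a planar
field which interpolates between them. This is the usual edge rounding. As
$\delta\to0$ these balls exhaust $V\setminus(H\cup F)$. By Lemma~\ref{l:path},
$\xi$ is tight on that open set as soon as it is tight on one of them.

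\begin{lemma}\label{l:unique}
Two prepared structures which have the same diagram and are tight on
$V\setminus(H\cup F)$ are isotopic.
\end{lemma}

\begin{proof}
An isotopy preserving $F$ and fixed near $H$ makes their fields $\partial_y$ and
their dividing sets coincide. Flexibility then makes the structures agree near
$H\cup F$. For small $\delta$ the sphere $\Sigma$ stays convex during this
process, so $B$ stays tight by Lemma~\ref{l:path}. Apply
Theorem~\ref{t:ball}(a).
\end{proof}

\subsection{The spiral lemma}

For the rest of Section~2, \emph{$\xi$ is tight and prepared, and its weight $n$
is minimal}. The dividing set $\Gamma$ of $\Sigma$ is then a single curve.

The sphere $\Sigma$ meets the annuli $A_e$ in vertical rectangles, which we call
\emph{panels}. Their number $N$ does not depend on $\xi$. In the interior of
each panel choose a vertical line from bottom to top, with ends off $\Gamma$,
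and call it a \emph{ruling}.

\begin{lemma}[Spiral lemma]\label{l:spiral}
View a ruling $\ell$ horizontally from inside $B$, and number the points of
$\ell\cap\Gamma$ as $p_1,\dots,p_m$ from left to right. Their cyclic order along
$\Gamma$ is
\[
p_1,\,p_3,\,p_5,\,\dots,\,p_6,\,p_4,\,p_2 ,
\]
and the arc which leaves $p_{i+2}$ upwards returns to $\ell$ at $p_i$, from
below.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:bypass} and Lemma~\ref{l:weight}, the arc of $\Gamma$ which
joins $p_i$ to $p_{i+2}$ and avoids $p_{i+1}$ leaves $p_i$ downwards and
$p_{i+2}$ upwards. Orient $\Gamma$ so that it crosses $\ell$ downwards at the
odd points, and hence upwards at the even ones. Let $I_i$ be the oriented arc of
$\Gamma$ from the odd to the even point of $\{p_i,p_{i+1}\}$. The first sentence
says that $p_{i+2}\in I_i$. Hence $I_1\supset I_2\supset I_3\supset\cdots$,
which gives the stated order.
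\end{proof}

\subsection{Plates and plugs}

The set $\Gamma_F$ consists of arcs. It cuts $F$ into \emph{regions} and
$\partial F$ into \emph{gaps}. A gap is \emph{deep} if it lies on a tube, at
least five turns from both ends. All but $C$ gaps are deep. A region is
\emph{ordinary} if it has exactly two gaps and both are deep. A \emph{band} $b$
is a maximal union of consecutive ordinary regions, and its \emph{width} $w_b$
is their number.

The \emph{reduced diagram} is obtained by shrinking each band to a single marked
region, keeping track of where $\partial F$ enters and leaves the tubes.
Together with the widths, it determines the diagram. In particular it determines
$n$, since each passage through the $e$th tube contains $2(n_e+1)$ ends of arcs.

\begin{lemma}\label{l:bands}
There are at most $C$ bands, and at most $C$ possible reduced diagrams.
\end{lemma}

\begin{proof}
Suppose a region has only one gap, and that gap is deep. Copy its dividing arc
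to $F\times\{\delta\}$ and follow both ends along $\Gamma$, around the rounded
corner, to the adjacent ruling $\ell$. The two ends run parallel, and $t$
changes by less than two turns. We obtain an arc of $\Gamma\setminus\ell$
joining $p_i$ to $p_{i+1}$ with $1<i<m-1$, contrary to Lemma~\ref{l:spiral}.

So the forest dual to $\Gamma_F$ has at most $C$ leaves. Its vertices of valence
at least three then have total valence at most $C$. All but $C$ of its vertices
of valence two are ordinary. Both bounds follow.
\end{proof}

Give each band coordinates $(s,\tau)\in[0,1]\times[\tau_0,\tau_1]$ in which
$\Gamma_F=\{\tau\in\pi\Z\}$. We choose them to agree with those of
\eqref{e:face} at one end, and to differ from them by
$(s,\tau)\mapsto(1-s,\pi-\tau)$ at the other, with $\tau$ taken modulo $2\pi$.
This substitution preserves \eqref{e:face}. By Lemma~\ref{l:flex}(a), applied to
the union of $\partial F$ and the bands, and by flexibility, we may assume that
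$\xi$ is given by \eqref{e:face} near each band.

The \emph{plate} of $b$ is $b\times[-\delta,\delta]$ together with the adjacent
filled corners. It is fibred by Legendrian $\tau$-segments, and it has two feet
on the tubes and two \emph{sides} on $\Sigma$. The \emph{ruled part} of $\Sigma$
is the union of the panels and the sides. Near it, the fibrations of the tubes
and plates agree and are preserved by the contact field transverse to $\Sigma$.
In the ruled part, $\Gamma$ crosses each fibre once per half-turn.

\begin{lemma}\label{l:plugs}
There are at most $C$ disjoint cylinders in $B$, called \emph{plugs}, whose
lateral boundaries lie in the interior of the ruled part and whose fibrations
continue those of the tubes and plates. There are also integers $x_j\ge0$, one
for each plug, such that for each side $\sigma$ of each plate $b$,
\begin{equation}\label{e:count}
w_b=2\sum_j a_{\sigma j}x_j+r_\sigma,\qquad |r_\sigma|\le C .
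\end{equation}
Here $a_{\sigma j}\le N$ is the number of times the $j$th plug runs along
$\sigma$.
\end{lemma}

\begin{proof}
\emph{Chains.} Let $R$ be the positive disc bounded by $\Gamma$. A \emph{chord}
is a segment of a ruling which crosses $R$ from $\Gamma$ to $\Gamma$. The chords
cut $R$ into cells. Call a cell \emph{good} if it runs along a side of a plate,
at least five turns from the top and bottom of that plate. A good cell is a
quadrilateral in the ruled part, joining two chords. By Lemma~\ref{l:bands}, all
but $C$ chords have good cells on both sides. Since $R$ is a disc, the good
cells therefore form at most $C$ maximal linear \emph{chains}. Discard the
chains with fewer than $5N$ cells.

\emph{Each chain is a spiral.} Let a chain meet the chords $c_0,\dots,c_k$ in
this order. Choose $c_i$ and $c_{i+d}$ on the same ruling $\ell$, with $d\ge1$
minimal, so that $d\le N$. By Lemma~\ref{l:spiral}, the chords of $\ell$ are
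parallel in $R$, and occur there in the same order as along $\ell$. Hence $c_i$
and $c_{i+d}$ are one turn apart, and the chain crosses them in the same
direction. The cells which follow them run along the same side, one turn apart,
and so do the cells which precede them. By induction, $c_i$ and $c_{i+d}$ are
one turn apart for every $i$.

The chain thus winds $x=\lfloor k/d\rfloor\ge5$ full times around a circuit of
$d$ panels and $d$ sides. Adding the negative quadrilaterals between successive
windings, we get an annulus $A$ fibred by Legendrian segments. Different chains
give annuli with disjoint interiors. A side of $b$ carries $w_b/2$ good cells,
up to a bounded error, and counting them chain by chain gives \eqref{e:count}.

\emph{The annuli can be filled.} Let $\phi\in\R/2\pi\Z$ label the fibres of $A$,
and let $s$ now be the flow parameter out of $B$. Near $A$ we have
$\xi=\ker(\cos\tau\,ds-\sin\tau\,d\phi)$ for an angle $\tau$, and
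$\Gamma=\{\cos\tau=0\}$. As $(s,\phi,\tau)$ is positively oriented, an observer
in $B$ who sees $\tau$ increase to the right sees $\phi$ increase upwards. By
Lemma~\ref{l:spiral}, following $\Gamma$ upwards once around $A$ brings us back
one turn to the left. Closing this path along a fibre gives a core of $A$ along
which both $\phi$ and $\tau$ increase by $2\pi$.

Therefore $t=\tau-\phi$ lifts to a real function on $A$, and the structure is
\eqref{e:cyl}. Since $x\ge5$, the interior of $A$ contains a whole circle
$t=\mathrm{const}$, and hence a standard annulus. Apply Corollary~\ref{c:fill}.
\end{proof}

\section{Homotopy finiteness}

We now prove Theorem~\ref{t:generation}. It implies Theorem~\ref{t:homotopy},
because Lutz modifications preserve the homotopy class.

Let $\xi$ be as in Section~2.4. Call its tubes, plates and plugs \emph{pieces}.
Call a vector $u=(u_j)$ of nonnegative even integers \emph{balanced} if, for
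each plate $b$, the sum $\sum_j a_{\sigma j}u_j$ has the same value $u_b$ on
both sides $\sigma$.

\begin{lemma}\label{l:surface}
For each balanced $u$ there is a union $S(u)$ of disjoint tori, contained in the
pieces and transverse to their fibres, with $u_j$ sheets in the $j$th plug and
$u_b$ sheets in the plate $b$.
\end{lemma}

\begin{proof}
Each piece is an interval bundle over a disc. Sections $f_1<\dots<f_k$ given
near a closed subset of the disc extend over the whole disc, because these
inequalities are convex conditions.

Start with $u_j$ horizontal discs in the $j$th plug. They give $u_b$ sections
over each side of the plate $b$, which we extend across the plate. We now have
disjoint closed curves transverse to the fibres on the lateral boundary of each
tube, which we extend across the tube. The result is a closed embedded surface.

In each piece, pair the first sheet with the second, the third with the fourth,
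and so on. Since all $u_j$ are even, these pairings agree between pieces, so the
surface is two-sided. It is transverse to $\xi$, so it carries a line field, and
its components are tori.
\end{proof}

Let $\xi[u]$ be the Lutz modification of $\xi$ along any such $S(u)$.

\begin{lemma}\label{l:lutz}
The structure $\xi[u]$ is isotopic to a prepared structure which is tight on
$V\setminus(H\cup F)$, and whose diagram is obtained from that of $\xi$ by
widening each band $b$ by $2u_b$.
\end{lemma}

\begin{proof}
The fibres remain Legendrian, and each sheet adds one turn to them. In the
plates, replace $\partial_y$ by the lift of the same planar field to the new
structure. The lift is unchanged away from the modification. So $F$ is still
convex, and its dividing set in $b$, which is $\{\tau\in\pi\Z\}$ for the new
angle, has $2u_b$ more parallel arcs. In the same way, the balls which exhaust
$V\setminus(H\cup F)$ still have convex boundaries.

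Inside $B$, the modification only lengthens the plugs. In the coordinates
$(t,p,z)$ of \eqref{e:cyl}, the contact form, the radial field and the boundary
of a cylinder are all invariant under translations in $t$. So the plugs can be
lengthened continuously, with $\partial B$ remaining convex. By
Lemma~\ref{l:path}, $\xi[u]$ is tight on $B$, and hence on
$V\setminus(H\cup F)$.

Finally, reparametrise the fibres near the tubes so that the new angle depends
only on $t$. This isotopy preserves $H$ and $F$, and makes the structure equal
to some $\zeta_{n'}$ near $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generation}]
In each isotopy class of tight structures, choose a representative as in
Section~2.4. Its \emph{type} consists of its reduced diagram, the matrix
$(a_{\sigma j})$, the remainders $r_\sigma$, and the parities of the $x_j$. By
Lemmas~\ref{l:bands} and~\ref{l:plugs}, there are finitely many types.

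By Dickson's lemma, a subset of $\N^k$ has finitely many minimal elements for
the coordinatewise order. Apply this to the vectors $x$ which occur in a given
type, and keep one representative for each minimal vector. This gives a finite
list of tight structures.

Let $\xi'$ be any representative, with vector $x'$. Some $\xi$ in the list has
the same type and a vector $x\le x'$. By \eqref{e:count}, the even vector
$u=x'-x$ is balanced, and $w'_b=w_b+2u_b$. Lemmas~\ref{l:lutz}
and~\ref{l:unique} show that $\xi'$ is isotopic to $\xi[u]$.
\end{proof}

\section{Isotopy finiteness}

We now prove Theorem~\ref{t:isotopy}. By a theorem of Colin \cite{Co1},
connected sum gives a bijection from pairs of isotopy classes of tight
structures on $V_1$ and $V_2$ to isotopy classes of tight structures on
$V_1\#V_2$. The summands of an atoroidal manifold are atoroidal, so we may
assume that $V$ is prime. Then $V$ is either Seifert fibred (Section~4.3), or
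irreducible and not Seifert fibred (Section~4.2).

\subsection{Where the modifications take place}

A \emph{torus complex} is a subset $\Theta\cup J$ of $V$ of the following kind.
The set $\Theta$ is a finite union of disjoint tori. The set $J$ is an interval
bundle over a compact surface, embedded in $V$ cut open along $\Theta$, and
meeting the boundary exactly in its horizontal boundary $\partial_hJ$, the union
of the ends of its fibres. The rest of $\partial J$ consists of \emph{vertical
annuli}.

\begin{lemma}\label{l:complex}
For fixed $\xi$, all the surfaces $S(u)$ can be chosen in one torus complex.
\end{lemma}

\begin{proof}
Sums of balanced vectors are balanced, so some balanced $u^*$ has support
containing all the other supports. Let $\Theta=S(u^*)$, and let $J$ be the union
of the parts of the pieces lying between consecutive sheets of $\Theta$. Two
sheets which are consecutive in a plug remain so in the adjacent plates and
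tubes, and two which are consecutive in a plate remain so in the adjacent tubes.
Hence $J$ is an interval bundle over a surface, whose $0$-, $1$- and $2$-handles
come from the tubes, plates and plugs.

Each piece met by $\Theta$ contains at least two of its sheets. The construction
of $S(u)$ can therefore be carried out, in each piece, strictly between the
first and last sheets of $\Theta$.
\end{proof}

\subsection{Moving a graph off a torus complex}

In this subsection $V$ is irreducible, atoroidal and not Seifert fibred; in
particular it is not $S^3$ or a lens space. Call a compact subset
\emph{avoidable} if every finite graph in $V$ can be isotoped off it.

\begin{proposition}\label{p:avoid}
Every torus complex in $V$ is avoidable.
\end{proposition}

This proves Theorem~\ref{t:isotopy} for such $V$. Let $\xi$ belong to the finite
list of Theorem~\ref{t:generation}. Since $H$ is a neighbourhood of a graph, it
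is isotopic to a handlebody $H^*$ which misses the complex of
Lemma~\ref{l:complex} and has convex boundary for $\xi$. All the structures
$\xi[u]$ can be taken equal to $\xi$ near $H^*$. The complement of $H^*$ is a
handlebody, so by Theorem~\ref{t:ball}(b) the tight ones lie in finitely many
isotopy classes.

To prove the proposition, call a compact submanifold a \emph{block} if it is a
solid torus, or if it lies in a ball and is bounded by one sphere or one torus.
Every sphere in $V$ bounds a block. So does every torus, since a compressible
torus in an irreducible manifold bounds a solid torus or lies in a ball.

\begin{lemma}\label{l:blocks}
Let $Y$ be a union of disjoint blocks.

\textup{(a)} $Y$ is avoidable.

\textup{(b)} The closure of $V\setminus Y$ is not a connected Seifert manifold.
In particular, no torus bounds blocks on both sides.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_k$ be the blocks which are neither balls nor solid tori. They
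are exteriors of nontrivial knots. We claim that disjoint $2$-handles can be
attached to them, one to each, so as to give disjoint balls $B_1,\dots,B_k$.

By an innermost circle argument, $\bigcup\partial Y_i$ has a compressing disc.
It lies outside the $Y_i$, say with boundary on $Y_1$. Thickening it gives a
submanifold $B_1\supset Y_1$ bounded by a sphere. If $B_1$ were not a ball, its
complement would be one, and the complement of $Y_1$ would be a solid torus. The
boundary of a ball around $Y_1$ would then bound a second ball in that solid
torus, giving $V=S^3$. So $B_1$ is a ball. The other $2$-handles exist by
induction, and can be pushed off $B_1$. This proves the claim.

(a) Isotope the graph off the $B_i$. The remaining blocks are neighbourhoods of
points and circles, so general position removes the graph from them by an
isotopy supported near them.

(b) Inside $B_i$, replace $Y_i$ by a solid torus whose longitude is the
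attaching curve of the $2$-handle. This yields a ball again, so the
diffeomorphism type of $V$ is unchanged. Hence $V$ is a Dehn filling of the
closure of $V\setminus Y$. A closed Dehn filling of a Seifert manifold is
Seifert fibred, or a connected sum of lens spaces and copies of $S^1\times S^2$
\cite{He}. Both are excluded. For the last assertion, apply this to a collar of
the torus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:avoid}]
Choose a block bounded by each torus of $\Theta$. Two of these blocks are
disjoint, are nested, or cover $V$. In the last case, the complement of one lies
in the other, hence in a ball or a solid torus. It is then a block too, contrary
to Lemma~\ref{l:blocks}(b). So the maximal blocks are disjoint, and their union
$Y$ contains $\Theta$. Discard the components of $J$ which lie in $Y$.

It now suffices to prove that $Y\cup J$ is avoidable whenever $Y$ is a union of
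disjoint blocks and $J$ is an interval bundle with $J\cap Y=\partial_hJ$. We use
induction on the number of vertical annuli. If $J$ is empty, apply
Lemma~\ref{l:blocks}(a). Whenever we enlarge a block below, we discard the
blocks and components of $J$ which it swallows.

\emph{Case 1: a boundary circle of $\partial_hJ$ bounds a disc in $\partial Y$.}
Take an innermost such disc $D$. If $D\subset J$, its component of $J$ is a
$1$-handle $D\times[0,1]$. We move the graph off everything else by induction,
and then off this handle by general position.

Otherwise the interior of $D$ misses $J$. Let $A$ be the vertical annulus at
$\partial D$, and let $c$ be its other boundary circle, lying on a block $Y'$.
Push the interior of the disc $D\cup A$ off $Y\cup J$ to get a disc $D'$ bounded
by $c$. Add to $J$ the ball between these two discs, fibred by intervals from
$D$ to $D'$. This removes the annulus $A$. Thicken $D'$ on its other side to a
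$2$-handle $U$ attached to $Y'$.

To apply induction, we need a block which contains $Y'\cup U$ and is bounded by
one of its boundary components. If $c$ is essential in $\partial Y'$, that
boundary is a sphere. Its outside is not a ball, since otherwise the complement
of $Y'$ would be a solid torus, contrary to Lemma~\ref{l:blocks}(b). So
$Y'\cup U$ is a ball. If $c$ is inessential, the handle splits off a sphere,
which bounds a ball. Either this ball contains $Y'\cup U$, or its union with
$Y'\cup U$ is isotopic to $Y'$. In each case we have the required block.

\emph{Case 2: there is no such circle.} Let $J_1$ be a component of $J$. Its
horizontal boundary does not contain a sphere, for then $V$ would be $S^3$ or
$\R P^3$. So it consists of essential annuli or of tori, and the base of $J_1$
is an annulus, a M\"obius band, a torus or a Klein bottle. Let $E$ be the union
of $J_1$ with inner collars of the tori of $\partial Y$ which it meets. This is
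a connected Seifert manifold.

By Lemma~\ref{l:blocks}(b), some torus of $\partial E$ bounds no block on the
side away from $E$. It therefore bounds a block containing $E$. This torus is
not an inner boundary of a collar, so it is a component of $\partial(Y\cup J_1)$
and contains a vertical annulus of $J_1$. The new block swallows $J_1$, and
induction applies.
\end{proof}

\subsection{The case of Seifert manifolds}

A prime atoroidal Seifert manifold has a fibration over $S^2$ with at most three
singular fibres \cite[Chapter~VI]{Ja}. Write
$V=V_1\cup V_2\cup V_3\cup(P\times S^1)$, where the $V_i$ are solid tori and $P$
is a pair of pants with oriented boundary circles $m_i$. If $f$ is the fibre,
the class $a\,m_i+b\,f$ has \emph{slope} $b/a$. Let $r_i$ be the slope of the
meridian of $V_i$, and $\alpha_i\ge1$ its denominator.

We use two facts about the slopes of dividing sets \cite{Gi2},
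\cite[\S4, Proposition~4.16]{Ho1}. For a suitable orientation of $f$, they hold
around all three $V_i$, with intervals taken in the increasing direction on
$\R\cup\{\infty\}$.
\begin{itemize}
\item[(i)] In a tight thickened torus with convex boundary, of inner and outer
slopes $s_0\ne s_1$, each rational slope in $[s_0,s_1]$ is that of a convex
torus parallel to the boundary.
\item[(ii)] If $V_i$ is tight with convex boundary of slope $s$, then
$s\ne r_i$, and each rational slope in $(r_i,s]$ is that of a boundary-parallel
convex torus with two dividing curves.
\end{itemize}

Given a tight $\xi$, let $q\ge0$ be the least integer such that, after an
isotopy of $\xi$, a regular fibre is Legendrian with twisting $-q$ relative to
the fibration. Its standard neighbourhood contains parallel Legendrian copies of
it, so we may place such a fibre on each $\partial V_i$ and make these tori
convex.

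\medskip\noindent
\emph{The case $q>0$.} By minimality of $q$ and Legendrian realisation, the
fibre meets the dividing set of $\partial V_i$ minimally. For $i=1,2$, this set
is therefore the multicurve of class $2(q\,m_i+k_if)$ for some integer $k_i$. By
flexibility, give these two tori a standard germ ruled by Legendrian fibres, and
join them by a convex vertical annulus $A$. All $2q$ dividing arcs of $A$ cross
it, since otherwise its core could be realised with a smaller $q$.

Take $V_3$ to be the complement of a neighbourhood of $V_1\cup A\cup V_2$. Edge
rounding \cite[Lemma~3.11]{Ho1} gives it the boundary slope $k_3/q$, where
\begin{equation}\label{e:sum}
k_1+k_2+k_3=\epsilon
\end{equation}
and $\epsilon=\pm1$ is a fixed sign. By (ii) and minimality, $(r_i,k_i/q]$
contains neither $\infty$ nor any fraction of denominator less than $q$. In
particular $k_i>qr_i$, so \eqref{e:sum} leaves finitely many triples $(k_i)$ for
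each $q$.

Next we bound $q$. Suppose $q>\max\alpha_i$. In the Farey sequence of order $q$,
consecutive terms have different denominators, so $k_i/q$ is reduced and is the
successor of $r_i$. Hence $k_i/q-r_i=1/(q\alpha_i)$, and \eqref{e:sum} becomes
\[
q\sum r_i=\epsilon-\sum 1/\alpha_i .
\]
At most one $q$ satisfies this equation, unless $\sum r_i=0$ and
$\sum1/\alpha_i=1$. In that case the Euler number vanishes and the base orbifold
is Euclidean, so $V$ is a torus bundle over the circle, which is excluded.

For fixed $q$ and $k_i$, the dividing set of $A$ has finitely many possibilities
up to Dehn twists along its core. These twists are induced by isotopies of $V$
which rotate $V_1$ along the fibres. By flexibility, $\xi$ is thus one of
finitely many models near $\partial V_1\cup A\cup\partial V_2$. The complement
consists of three solid tori, and Theorem~\ref{t:ball}(b) applies.

\medskip\noindent
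\emph{The case $q=0$.} Now each $\partial V_i$ has slope $\infty$. By (ii) we
may shrink $V_i$ until its boundary has two dividing curves. By flexibility, fix
the germs along these tori so that each $m_i$ is Legendrian of twisting $-1$,
and make the section $P$ convex.

Its dividing set has no closed component. Such a component would be parallel to
some $m_i$, say $m_1$. Realising a parallel curve as a Legendrian curve of
twisting zero, we would get a convex torus of slope $0$ around $V_1$. We could
enclose it in a further convex torus, of slope $\infty$, passing through a
Legendrian fibre of twisting zero near $\partial V_2$. By (i), every slope would
then occur around $V_1$, including $r_1$, contrary to (ii).

The dividing set of $P$ therefore consists of three arcs. There are finitely
many such systems up to Dehn twists along the $m_i$, and these twists are
induced by isotopies of $V$ which rotate the solid tori. So $\xi$ is one of
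finitely many models near $P\cup\bigcup\partial V_i$. The complement consists of
four handlebodies, and Theorem~\ref{t:ball}(b) applies again. This completes the
proof of Theorem~\ref{t:isotopy}. \qed

\begin{thebibliography}{CGH3}

\bibitem[Be]{Be} D.~Bennequin, \textit{Entrelacements et \'equations de Pfaff}.
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[BC]{BC} J.~Bowden and V.~Colin, \textit{On the finiteness of Anosov
flows on $3$-manifolds via contact geometry}. arXiv:2609.03700 (2026).

\bibitem[Co1]{Co1} V.~Colin, \textit{Chirurgies d'indice un et isotopies de
sph\`eres dans les vari\'et\'es de contact tendues}. C.~R. Acad. Sci. Paris
S\'er.~I Math. \textbf{324} (1997), 659--663.

\bibitem[Co2]{Co2} V.~Colin, \textit{Une infinit\'e de structures de contact
tendues sur les vari\'et\'es toro\"{\i}dales}. Comment. Math. Helv. \textbf{76}
(2001), 353--372.

\bibitem[CGH1]{CGH1} V.~Colin, E.~Giroux and K.~Honda, \textit{On the coarse
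classification of tight contact structures}. Proc. Sympos. Pure Math.
\textbf{71} (2003), 109--120.

\bibitem[CGH2]{CGH2} V.~Colin, E.~Giroux and K.~Honda, \textit{Notes on the
isotopy finiteness}. arXiv:math/0305210 (2003).

\bibitem[CGH3]{CGH3} V.~Colin, E.~Giroux and K.~Honda, \textit{Finitude
homotopique et isotopique des structures de contact tendues}. Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{109} (2009), 245--293.

\bibitem[El]{El} Y.~Eliashberg, \textit{Contact $3$-manifolds twenty years since
J.~Martinet's work}. Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[Fo]{Fo} R.~H.~Fox, \textit{On the imbedding of polyhedra in $3$-space}.
Ann. of Math. \textbf{49} (1948), 462--470.

\bibitem[Ga]{Ga} D.~Gabai, \textit{Essential laminations and Kneser normal
form}. J.~Diff. Geom. \textbf{53} (1999), 517--574.

\bibitem[Gh]{Gh} P.~Ghiggini, \textit{On tight contact structures with negative
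maximal twisting number on small Seifert manifolds}. Algebr. Geom. Topol.
\textbf{8} (2008), 381--396.

\bibitem[Gi1]{Gi1} E.~Giroux, \textit{Convexit\'e en topologie de contact}.
Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gi2]{Gi2} E.~Giroux, \textit{Structures de contact en dimension trois
et bifurcations des feuilletages de surfaces}. Invent. Math. \textbf{141}
(2000), 615--689.

\bibitem[He]{He} W.~Heil, \textit{Elementary surgery on Seifert fiber spaces}.
Yokohama Math.~J. \textbf{22} (1974), 135--139.

\bibitem[Ho1]{Ho1} K.~Honda, \textit{On the classification of tight contact
structures~I}. Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[Ho2]{Ho2} K.~Honda, \textit{Gluing tight contact structures}. Duke
Math.~J. \textbf{115} (2002), 435--478.

\bibitem[HKM]{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \textit{Convex
decomposition theory}. Int. Math. Res. Not. (2002), 55--88.

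\bibitem[Ja]{Ja} W.~Jaco, \textit{Lectures on three-manifold topology}. CBMS
Regional Conf. Ser. in Math. \textbf{43}, Amer. Math. Soc. (1980).

\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \textit{Monopoles and contact
structures}. Invent. Math. \textbf{130} (1997), 209--255.

\bibitem[Li]{Li} T.~Li, \textit{Heegaard surfaces and measured laminations, I:
the Waldhausen conjecture}. Invent. Math. \textbf{167} (2007), 135--177.

\end{thebibliography}
\end{document}
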